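\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\td}{trdeg}

\title{Non-degeneracy of vortex crystals for generalized SQG,\\ shallow-water and Euler-$\alpha$ flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that, for any number $N$ of point vortices and any prescribed positive circulations, all the relative equilibria of the generalized SQG vortex system are non-degenerate, except for finitely many values of the exponent. Equivalently, for any given positive masses, all the planar central configurations of the potential $r^{-\beta}$ are non-degenerate for all but finitely many $\beta>-2$. We then obtain the same conclusion for quasi-geostrophic shallow-water and Euler-$\alpha$ vortices, the parameter being the length scale of the model. In each case at most $2^{CN^4}$ values are excluded, and identical vortices are allowed. The proofs rest on functional transcendence theorems of Ax-Schanuel type and on Khovanskii's theory.
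\end{abstract}
\tableofcontents

\section{Point vortex systems and main results}
We consider planar active scalar equations with a radial Green kernel,
$$\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=\nabla^\perp\big(\mathbf G(|\cdot|)\ast\omega\big),\qquad (a,b)^\perp\triangleq(-b,a).$$
Concentrating $\omega$ at $N\geqslant2$ distinct points, with circulations $\Gamma_1,\ldots,\Gamma_N>0$, leads to the point vortex system
\begin{equation}\label{pvs}
\dot x_j=\sum_{k\neq j}\Gamma_k\,h(|x_j-x_k|)\,(x_j-x_k)^\perp,\qquad h(r)\triangleq\frac{\mathbf G'(r)}{r}.
\end{equation}
Three one-parameter families will be discussed. We omit positive constant factors, which only change the unit of time. The generalized surface quasi-geostrophic (SQG) equations give
\begin{equation}\label{hSQG}
h(r)=r^{-2-\beta}.
\end{equation}
The values $\beta=0$ and $\beta=1$ correspond to the Euler and SQG equations, and we allow any $\beta>-2$. For the quasi-geostrophic shallow-water (QGSW) equations with parameter $\lambda>0$, one has $\mathbf G(r)=-K_0(\lambda r)$ and
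\begin{equation}\label{hSW}
h(r)=\frac{\lambda K_1(\lambda r)}{r},
\end{equation}
where $K_0,K_1$ are modified Bessel functions, see Appendix \ref{app Bessel}. For the Euler-$\alpha$ equations with $\alpha>0$, one has $\mathbf G(r)=\log r+K_0(r/\alpha)$, see \cite{OS01} or \cite[Sec. 2]{R22}, and
\begin{equation}\label{hEa}
h(r)=\frac1{r^2}-\frac{K_1(r/\alpha)}{\alpha r}.
\end{equation}

A \textit{relative equilibrium}, or \textit{vortex crystal} \cite{ANSTV03}, is a configuration $x=(x_1,\ldots,x_N)$ of distinct points which rotates rigidly about the origin under \eqref{pvs}. If $\Omega$ is the angular velocity, this means
\begin{equation}\label{re}
\forall j\in\{1,\ldots,N\},\qquad\Omega\,x_j=\sum_{k\neq j}\Gamma_k\,h(|x_j-x_k|)\,(x_j-x_k).
\end{equation}
These configurations are the critical points of
$$\mathscr E(x)\triangleq\frac\Omega2\sum_{j}\Gamma_j|x_j|^2-\sum_{j<k}\Gamma_j\Gamma_k\,\mathbf G(|x_j-x_k|).$$
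By rotation invariance, the Hessian of $\mathscr E$ at a critical point annihilates $x^\perp\triangleq(x_1^\perp,\ldots,x_N^\perp)$.
\begin{defin}
A relative equilibrium $x$ is non-degenerate if the kernel of the Hessian of $\mathscr E$ at $x$ is $\R x^\perp$.
\end{defin}
Much of the theory depends on this property. It is assumed in the Morse theoretic counts of relative equilibria \cite{S70,P82} and in the construction of nearby rotating vortex patches in \cite{HW22}. For Euler vortices of one sign it is necessary for linear stability \cite{R13}. It is also difficult to check, because the solutions of \eqref{re} are not known beyond small values of $N$. The question studied here is whether, \emph{the circulations being fixed}, non-degeneracy can be obtained by moving only the parameter of the model. Sard's theorem does not answer it. For identical vortices, for instance, it does not rule out a curve of symmetric solutions that are all degenerate in a direction breaking the symmetry.\\

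\noindent$\blacktriangleright$ \textbf{Homogeneous kernels.}\\
With \eqref{hSQG}, the system \eqref{re} also defines the planar central configurations of $N$ masses $\Gamma_j$ for the potential $r^{-\beta}$, Newton's law being $\beta=1$. In that case, Smale's sixth problem \cite{S98} asks whether they are finite in number up to similarity. Hampton and Moeckel \cite{HM06} proved this for $N=4$, and Albouy and Kaloshin \cite{AK12} for $N=5$ and generic masses. Recent preprints treat all positive masses for $N=5$ \cite{CT26,LL26,T26} and $N=6$ \cite{Six26}, as well as generic masses for every $N$ \cite{Gen26}. For $\beta=0$ and every $N$, Xue \cite{X26} proved finiteness outside explicit quadrics in the space of circulations. These quadrics contain the case of identical vortices as soon as $N\geqslant3$.

Non-degeneracy is stronger than finiteness, and it can fail. Classical examples are the regular heptagon for $\beta=0$ \cite{H31} and an equilateral triangle with a suitable central mass for $\beta=1$ \cite{P75}, see also \cite{MS88}. Palmore \cite{P82} announced non-degeneracy for almost all positive circulations when $\beta=0$, but his note contains no proof, as observed in \cite{X26}. For equal Newtonian masses, the planar central configurations have been determined with computer assistance up to $N=7$ \cite{MZ19}. We know of no earlier non-degeneracy result that covers all the relative equilibria for every $N$ and prescribed circulations. Our first theorem provides one.

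\begin{theo}\label{thm hom}
Let $N\geqslant2$ and $\Gamma_1,\ldots,\Gamma_N>0$. There is a set $\mathscr B\subset(-2,\infty)$ with at most $2^{CN^4}$ elements, $C$ being an absolute constant, such that for every $\beta\in(-2,\infty)\setminus\mathscr B$ all the relative equilibria associated with \eqref{hSQG} are non-degenerate. For these $\beta$ and each $\Omega>0$, there are at most $2^{CN^4}$ relative equilibria up to rotation.
\end{theo}
\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Translations and the dilation $x$ are eigenvectors of the linearized operator \eqref{Ly}, with non-zero eigenvalues $\Omega$ and $(\beta+2)\Omega$. Hence our notion of non-degeneracy is the usual one in celestial mechanics: for $\beta\notin\mathscr B$, the normalized potential is a Morse function on the space of shapes.
\item The examples above show that $\mathscr B$ can be non-empty. The theorem does not tell whether a given exponent belongs to $\mathscr B$, so it does not solve Smale's problem. It does give, for any positive masses, some $\delta>0$ such that the Morse property holds whenever $0<|\beta-1|<\delta$.
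\end{enumerate}
\end{remark}
Let us describe the proof. Put $s=\beta+2$. The Hessian has the form $\mathcal L_0+s\mathcal Q$, where $\mathcal L_0$ and $\mathcal Q$ depend rationally on the positions and on the numbers $h(|x_j-x_k|)$. We first freeze these data and replace $s$ by a large number. The vortices then behave as if they were joined by stiff bars, and the kernel reduces to the rotation, see Lemma \ref{lem stiff}. Degeneracy is therefore a non-trivial polynomial equation for $s$ in terms of the frozen data. The main step, Proposition \ref{prop hom}, shows by means of Ax's Theorem \ref{thm Ax} that no such equation holds along an analytic curve of relative equilibria on which $s$ varies. Thus $s$ is constant on each connected component of the set of degenerate solutions, and Khovanskii's Theorem \ref{thm Kh} bounds the number of components.

Ax's theorem was recently used to exclude curves of critical points of Gaussian mixtures \cite{AR26,O26}, an idea that \cite{O26} attributes to Wang. Transcendence estimates for powers with a generic exponent appear in \cite{BKW10}. In our problem curves of critical points do exist, and the transcendence estimate serves to control the Hessian along them.\\

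\noindent$\blacktriangleright$ \textbf{Bessel kernels.}\\
Regular polygons of QGSW vortices have long been studied in geophysics, and their stability depends on the ratio between their radius and $\lambda^{-1}$, see \cite{MS71,KO17}. The system \eqref{re} is now neither algebraic nor scale invariant, and the methods of algebraic geometry used in \cite{HM06,AK12,X26} do not apply to it. Our second theorem is the following.

\begin{theo}\label{thm Bes}
Let $N\geqslant2$ and $\Gamma_1,\ldots,\Gamma_N>0$. There are sets $\mathscr B^+,\mathscr B^-\subset(0,\infty)$, each with at most $2^{CN^4}$ elements, such that for all $\Omega,\lambda,\alpha>0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\Omega/\lambda^2\notin\mathscr B^+$, all the relative equilibria associated with \eqref{hSW} with angular velocity $\Omega$ are non-degenerate.
\item If $\alpha^2\Omega\notin\mathscr B^-$, all the relative equilibria associated with \eqref{hEa} with angular velocity $\Omega$ are non-degenerate.
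\end{enumerate}
In both cases there are at most $2^{CN^4}$ of them up to rotation.
\end{theo}
\begin{remark}
For every fixed $\lambda$ or $\alpha$, only finitely many angular velocities are thus excluded. For fixed $\Omega$, the Euler-$\alpha$ energy has only non-degenerate critical points for all small $\alpha>0$, even when the Euler energy has degenerate ones.
\end{remark}
The proof follows the same scheme, with a different source of transcendence. Bessel's equation has order two, so $h'(r)$ is not algebraically determined by $r$ and $h(r)$. We show in Proposition \ref{prop Bes} that, along a curve of relative equilibria on which $\Omega$ varies, no mutual distance is constant and the values of $h'$ at the different distances are independent variables. They may again be replaced by large numbers. The tool is an Ax-Schanuel inequality for $K_0$ and $K_1$. Results of this type are due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN21} for general connections, and to Binyamini, Kiro, Kozma and Pila \cite{BKKP26} for Bessel equations. A direct proof of the case we need is included in Appendix \ref{app Bessel}.

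\section{Linearized operator and analytic branches}
This section gathers what is common to both theorems. We begin by removing one parameter. For \eqref{hSQG}, a dilation reduces any $\Omega>0$ to $\Omega=1$. For \eqref{hSW}, the dilation $x\mapsto\lambda x$ changes $(\lambda,\Omega)$ into $(1,\Omega/\lambda^2)$. For \eqref{hEa}, the dilation $x\mapsto x/\alpha$ changes $(\alpha,\Omega)$ into $(1,\alpha^2\Omega)$. Non-degeneracy is preserved in each case. We are left with the following systems, depending on one parameter $\mu>0$:
$$\textnormal{(H)}\quad\Omega=1,\quad h(r)=r^{-\mu};\qquad\quad
\textnormal{(B}^+)\quad\Omega=\mu,\quad h(r)=\frac{K_1(r)}r;\qquad\quad
\textnormal{(B}^-)\quad\Omega=\mu,\quad h(r)=\frac{1-rK_1(r)}{r^2}.$$
From \eqref{Bes der} we get
\begin{equation}\label{hprime}
-rh'(r)=2h(r)\pm K_0(r)\qquad\textnormal{in case (B}^\pm),
\end{equation}
and in case (B$^-$) we also have $h(r)=\int_0^1tK_0(rt)\,dt$. Since $K_0,K_1$ are positive and $K_0$ is strictly decreasing, $h$ is positive and strictly decreasing in the three cases.

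\subsection{Structure of the linearized operator}
The letter $p$ will denote a pair $(j,k)$ with $j<k$. For $x,v\in(\R^2)^N$ we write
$$x_p\triangleq x_j-x_k,\quad r_p\triangleq|x_p|,\quad h_p\triangleq h(r_p),\quad w_p\triangleq\Gamma_j\Gamma_k,\quad\Gamma\triangleq\sum_j\Gamma_j,\quad\langle x,v\rangle\triangleq\sum_j\Gamma_j\,x_j\cdot v_j.$$
We also use $x_{jk}=x_j-x_k$ for any $j\neq k$, and scalar quantities indexed by pairs are extended symmetrically. The system \eqref{re} says that
$$\forall v,\qquad\sum_pw_ph_p\,x_p\cdot v_p=\Omega\langle x,v\rangle.$$
The choice $v=x$ shows that $\Omega$ is necessarily positive. Taking all the $v_j$ equal then gives $\sum_j\Gamma_jx_j=0$. Consequently $\Gamma\langle x,v\rangle=\sum_pw_p\,x_p\cdot v_p$, and every relative equilibrium satisfies
\begin{equation}\label{stress}
\forall v,\qquad\sum_pw_p\Big(h_p-\frac\Omega\Gamma\Big)\,x_p\cdot v_p=0.
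\end{equation}
Given any family of scalars $y=(y_p)$, called the \textit{stiffnesses}, we define
\begin{equation}\label{Ly}
(\mathcal L_yv)_j\triangleq\Omega v_j-\sum_{k\neq j}\Gamma_kh_{jk}\,v_{jk}+\sum_{k\neq j}\Gamma_k\,y_{jk}\,(x_{jk}\cdot v_{jk})\,x_{jk}.
\end{equation}
This operator is symmetric for $\langle\cdot,\cdot\rangle$, and \eqref{re} gives $\mathcal L_yx^\perp=0$ for every $y$. The Hessian of $\mathscr E$ is the form $\langle\mathcal L_{y^*}\cdot,\cdot\rangle$, where
\begin{equation}\label{ystar}
y^*_p\triangleq-\frac{h'(r_p)}{r_p}.
\end{equation}
Hence $x$ is non-degenerate if and only if some minor of order $2N-1$ of $\mathcal L_{y^*}$ is non-zero. The next lemma deals with large stiffnesses. This limit is familiar in rigidity theory \cite{CW96}, and the collinear case uses an argument of Conley, see \cite{Pa87}.

\begin{lem}\label{lem stiff}
Let $x$ be a relative equilibrium and let $\kappa=(\kappa_p)$ be a family of positive numbers. Then $\ker\mathcal L_{\sigma\kappa}=\R x^\perp$ for every sufficiently large real number $\sigma$.
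\end{lem}
\begin{proof}
Write $\mathcal L_{\sigma\kappa}=\mathcal L_0+\sigma\mathcal Q$. The operator $\mathcal Q$ is symmetric and
$$\langle\mathcal Qv,v\rangle=\sum_pw_p\kappa_p(x_p\cdot v_p)^2,\qquad\textnormal{so that}\qquad\ker\mathcal Q=\{v\ :\ x_p\cdot v_p=0\textnormal{ for all }p\}.$$
We claim that
\begin{equation}\label{claim}
\mathcal L_0(\ker\mathcal Q)\subset\ker\mathcal Q\qquad\textnormal{and}\qquad\ker\mathcal L_0\cap\ker\mathcal Q=\R x^\perp.
\end{equation}
$\blacktriangleright$ Suppose that $x$ is not collinear, say $x_1,x_2,x_3$ are not on a line. Let $v\in\ker\mathcal Q$. As $x_{12}\cdot v_{12}=0$, we may subtract a translation and a multiple of $x^\perp$ to get $v_1=v_2=0$. Then $v_3$ is orthogonal to $x_{31}$ and $x_{32}$, so $v_3=0$. Any other $v_j$ is orthogonal to $x_{j1},x_{j2},x_{j3}$, which span the plane. Thus $\ker\mathcal Q$ is spanned by the translations and $x^\perp$. The operator $\mathcal L_0$ acts on them as $\Omega$ and $0$ respectively, which proves \eqref{claim}.

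\noindent$\blacktriangleright$ Suppose that $x$ is collinear. Its line contains the origin, so we may assume $x_j=(\xi_j,0)$ with $\xi_1<\ldots<\xi_N$. Then $\ker\mathcal Q$ consists of the vectors $v_j=(c,\eta_j)$ with $c\in\R$ and $\eta\in\R^N$, and it is stable under $\mathcal L_0$. Such a vector lies in $\ker\mathcal L_0$ if and only if $c=0$ and
\begin{equation}\label{vertical}
\forall j,\qquad\sum_{k\neq j}\Gamma_kh_{jk}(\eta_j-\eta_k)=\Omega\eta_j.
\end{equation}
By \eqref{re}, $\xi$ solves \eqref{vertical}. If $\eta$ is another solution, then so is
$$\zeta\triangleq\eta-\Big(\min_j\frac{\eta_{j+1}-\eta_j}{\xi_{j+1}-\xi_j}\Big)\xi.$$
The sequence $\zeta$ is non-decreasing and $\zeta_j=\zeta_{j+1}$ for some $j$. Subtracting the equations of indices $j$ and $j+1$ yields
$$\sum_{k\neq j,j+1}\Gamma_k\,(h_{jk}-h_{j+1,k})\,(\zeta_j-\zeta_k)=0.$$
Since $h$ is strictly decreasing, $h_{jk}-h_{j+1,k}$ is positive for $k<j$ and negative for $k>j+1$. All the terms are therefore non-negative, so they vanish and $\zeta$ is constant. Then \eqref{vertical} gives $\zeta=0$. Hence $\eta\in\R\xi$, and \eqref{claim} holds.

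Assume now that the lemma fails. There exist $\sigma_n\to\infty$ and unit vectors $v^n$ orthogonal to $x^\perp$ with $\mathcal L_0v^n=-\sigma_n\mathcal Qv^n$. Let $v$ be a limit point of $(v^n)$. Dividing by $\sigma_n$ gives $\mathcal Qv=0$. Moreover each $\mathcal L_0v^n$ is orthogonal to $\ker\mathcal Q$, hence so is $\mathcal L_0v$. By \eqref{claim} we obtain $\mathcal L_0v=0$ and then $v\in\R x^\perp$. This is impossible for a unit vector orthogonal to $x^\perp$.
\end{proof}

\subsection{Reduction to analytic branches}
Let $\M$ be the field of germs at $t=0$ of real meromorphic functions. A non-constant element of $\M$ is transcendental over $\R$.
\begin{defin}
A branch is a germ at $t=0$ of real analytic map $t\mapsto(x(t),\mu(t))$ such that $x(t)$ is a relative equilibrium for the parameter $\mu(t)>0$, the germ $\mu$ is not constant, and $x_{12}(t)=(r_{12}(t),0)$.
\end{defin}
The last condition can always be arranged by a rotation depending analytically on $t$. Along a branch, we regard $r_p$, $h_p$, $y_p^*$ and the coordinates of $x$ as elements of $\M$.
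\begin{lem}\label{lem alg}
Along a branch, the coordinates of $x$ are algebraic over the field $\R(r)$ generated by the $r_p$.
\end{lem}
\begin{proof}
For $j\geqslant3$, the first coordinate of $x_{j2}$ is $(r_{12}^2+r_{2j}^2-r_{1j}^2)/(2r_{12})$, and the square of the second one is then determined by $r_{2j}$. Finally $\Gamma x_2=-\sum_{j\neq2}\Gamma_jx_{j2}$.
\end{proof}

\begin{prop}\label{prop red}
Consider one of the systems \textnormal{(H), (B$^+$), (B$^-$)}. Assume that along every branch, some minor of order $2N-1$ of $\mathcal L_{y^*}$ is a non-zero element of $\M$. Then degenerate relative equilibria exist for at most $2^{CN^4}$ values of $\mu$. For any other value, there are at most $2^{CN^4}$ relative equilibria up to rotation.
\end{prop}
\begin{proof}
We use the variables $\nu=\log\mu$ and $\ell_p=\log r_p$, and we form a Pfaffian chain in the sense of Appendix \ref{app tools}. It starts with $e^\nu$ and the functions $e^{\ell_p},e^{-\ell_p}$. In case (H) we add the functions $\exp(-e^\nu\ell_p)$. In cases (B$^\pm$) we add $q(\ell_p)$ and then $K_0(e^{\ell_p})$, where $q(\ell)\triangleq e^\ell K_1(e^\ell)/K_0(e^\ell)$. This is allowed because \eqref{Bes der} gives
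$$q'(\ell)=q(\ell)^2-e^{2\ell},\qquad\frac{d}{d\ell}K_0(e^\ell)=-q(\ell)K_0(e^\ell).$$
The chain has length $O(N^2)$. In view of \eqref{hprime}, the quantities $\Omega$, $h_p$ and $y^*_p$ are polynomials of bounded degree in its members. Let $\mathcal Z$ be the set of all $(\nu,\ell,x,v)$ satisfying \eqref{re} together with
$$|x_p|^2=e^{2\ell_p}\ \textnormal{ for all }p,\qquad\mathcal L_{y^*}v=0,\qquad\langle v,v\rangle=1,\qquad\langle v,x^\perp\rangle=0.$$
It is a real analytic subset of a Euclidean space of dimension $O(N^2)$. The values of $e^\nu$ on $\mathcal Z$ are exactly the parameters admitting a degenerate relative equilibrium. By Theorem \ref{thm Kh}, $\mathcal Z$ has at most $2^{CN^4}$ connected components, so it suffices to show that $\nu$ is locally constant on $\mathcal Z$.

Otherwise, some $z_0\in\mathcal Z$ lies in the closure of the semi-analytic set $\mathcal Z\cap\{\nu\neq\nu(z_0)\}$. Lemma \ref{lem curve} then gives an analytic arc in $\mathcal Z$ on which $\nu$ is not constant. After a rotation, this is a branch along which all the minors of order $2N-1$ of $\mathcal L_{y^*}$ vanish, contrary to the assumption.

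For the last assertion, fix $\nu$ and drop the variable $v$ and the equations containing it. Theorem \ref{thm Kh} bounds the number of connected components of the set of relative equilibria. When all of them are non-degenerate, their rotation orbits are isolated and coincide with these components.
\end{proof}

\section{Homogeneous kernels}
Here we prove Theorem \ref{thm hom}. We fix a branch of (H), write $s$ instead of $\mu$, and set
$$\K\triangleq\R(x,r,h)\subset\M,\qquad\kappa_p\triangleq\frac{h_p}{r_p^2}\in\K.$$
That is, $\K$ is generated by the coordinates of $x$ and all the germs $r_p$ and $h_p=r_p^{-s}$. By \eqref{ystar}, $y^*=s\kappa$. Applying Lemma \ref{lem stiff} at $t=0$, we fix a real number $\sigma$ for which $\mathcal L_{\sigma\kappa}$ has rank $2N-1$ at $t=0$. One of its minors of that order is then a non-zero germ. Viewing $\mathcal L_{\sigma\kappa}$ as a matrix with entries in $\K$, we obtain
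\begin{equation}\label{kerK}
\ker\mathcal L_{\sigma\kappa}=\K\,x^\perp.
\end{equation}

\subsection{Transcendence of the exponent}
\begin{prop}\label{prop hom}
The germ $s$ is transcendental over $\K$.
\end{prop}
\begin{proof}
Assume that $s$ is algebraic over $\K$, and let $m\triangleq\td_\R\K$.

\noindent$\blacktriangleright$ \textit{Multiplicative relations.} The classes of the germs $\log r_p$ and $\log h_p$ generate a free abelian subgroup of $\M/\R$. Let $n$ be its rank. If $n=0$, then $\K$ is algebraic over $\R$ by Lemma \ref{lem alg}, and so is $s$. This is excluded because $s$ is not constant. Hence $n\geqslant1$. Choose integer combinations $z_1,\ldots,z_n$ of the $\log r_p$ and $\log h_p$ whose classes form a basis. Then $e^{z_i}\in\K$, and there are integer matrices $\mathtt A,\mathtt B$ and real vectors $\mathtt a,\mathtt b$ such that
\begin{equation}\label{AB}
\log r_p=(\mathtt Az)_p+\mathtt a_p,\qquad\log h_p=(\mathtt Bz)_p+\mathtt b_p.
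\end{equation}
The identities $\log h_p=-s\log r_p$ become
\begin{equation}\label{lin z}
(\mathtt B+s\mathtt A)z=-(\mathtt b+s\mathtt a).
\end{equation}
Let $\varrho$ be the rank of $\mathtt B+s\mathtt A$ over $\R(s)$. Since $s$ is transcendental over $\R$, a minor of this pencil that vanishes at $s$ vanishes identically. In particular,
\begin{equation}\label{rank}
\operatorname{rank}(\mathtt B+\sigma\mathtt A)\leqslant\varrho.
\end{equation}

\noindent$\blacktriangleright$ \textit{Counting transcendence degrees.} By \eqref{lin z}, $\varrho$ of the $z_i$ belong to the field generated by $s$ and the $n-\varrho$ others. By assumption, $\td_\R\K(s)=m$. Therefore Theorem \ref{thm Ax} gives
$$n+1\leqslant\td_\R\R(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})\leqslant\td_\R\K(s,z_1,\ldots,z_n)\leqslant m+n-\varrho.$$
We conclude that $m>\varrho$.

\noindent$\blacktriangleright$ \textit{Construction of a kernel element.} The $\R$-derivations $D:\K\to\K$ form a $\K$-vector space of dimension $m$, see Lemma \ref{lem der}. The vector
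$$\xi(D)\triangleq\big(e^{-z_i}D(e^{z_i})\big)_{1\leqslant i\leqslant n}\in\K^n$$
depends linearly on $D$. By \eqref{AB}, $r_p$ and $h_p$ are constant multiples of Laurent monomials in the $e^{z_i}$, so
$$\frac{Dr_p}{r_p}=\big(\mathtt A\xi(D)\big)_p,\qquad\frac{Dh_p}{h_p}=\big(\mathtt B\xi(D)\big)_p.$$
By \eqref{rank} and $m>\varrho$, there exists $D\neq0$ with $(\mathtt B+\sigma\mathtt A)\xi(D)=0$. Put $v\triangleq Dx$, the derivation acting on each coordinate. From $r_p^2=x_p\cdot x_p$ we get $r_pDr_p=x_p\cdot v_p$, hence
$$Dh_p=-\sigma h_p\frac{Dr_p}{r_p}=-\sigma\kappa_p\,x_p\cdot v_p.$$
Now apply $D$ to \eqref{re}, which is an identity in $\K$ with $\Omega=1$. The result is exactly $\mathcal L_{\sigma\kappa}v=0$. By \eqref{kerK}, $v\in\K x^\perp$, so $x_p\cdot v_p=0$ and $Dr_p=Dh_p=0$ for every $p$. By Lemma \ref{lem alg}, $\K$ is algebraic over $\R(r,h)$. Thus $D=0$, a contradiction.
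\end{proof}

\subsection{Non-degeneracy along a branch}
\begin{proof}[Proof of Theorem \ref{thm hom}]
Let $X$ be an indeterminate. The minors of order $2N-1$ of $\mathcal L_{X\kappa}$ belong to $\K[X]$. By \eqref{kerK}, one of them, say $P$, satisfies $P(\sigma)\neq0$. Hence $P\neq0$, and Proposition \ref{prop hom} gives $P(s)\neq0$. Since $y^*=s\kappa$, the germ $P(s)$ is a minor of $\mathcal L_{y^*}$. The branch was arbitrary, so Proposition \ref{prop red} applies. The theorem follows with $\beta=\mu-2$.
\end{proof}

\section{Bessel kernels}
We turn to Theorem \ref{thm Bes}. Fix a branch of (B$^+$) or (B$^-$), so that $\Omega$ is a non-constant germ, and set $\K\triangleq\R(x,r)$. Let $\rho_1,\ldots,\rho_n$ be the distinct non-constant germs among the $r_p$. Taking $v=x$ in \eqref{stress} expresses $\Omega$ in terms of the distances, so $n\geqslant1$. We put
$$W_i\triangleq\sum_{p\,:\,r_p=\rho_i}w_p>0,\qquad\tau_i\triangleq h(\rho_i)-\frac\Omega\Gamma,\qquad Y_i\triangleq-\frac{h'(\rho_i)}{\rho_i}.$$

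\subsection{Algebraic independence of the stiffnesses}
\begin{prop}\label{prop Bes}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item The germs $Y_1,\ldots,Y_n$ are algebraically independent over $\mathbb F\triangleq\K(\Omega,\tau_1,\ldots,\tau_n)$.
\item None of the germs $r_p$ is constant.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(i)} By Lemma \ref{lem alg}, we can number the $\rho_i$ so that $\rho_1,\ldots,\rho_m$ is a transcendence basis of $\K$ over $\R$. For $l\leqslant m$, let $D_l$ be the $\R$-derivation of $\K$ such that $D_l\rho_i=\delta_{il}$ for $i\leqslant m$. Take $v=D_lx$ in \eqref{stress}. We have $x_p\cdot v_p=r_pD_lr_p$, which vanishes when $r_p$ is constant. Therefore
$$W_l\,\rho_l\,\tau_l+\sum_{i>m}W_i\,\rho_i\,(D_l\rho_i)\,\tau_i=0.$$
As $W_l\rho_l\neq0$, we deduce that
\begin{equation}\label{span}
\tau_1,\ldots,\tau_m\in\K\tau_{m+1}+\ldots+\K\tau_n,
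\end{equation}
the right-hand side being $\{0\}$ if $m=n$. Hence $\mathbb F(Y_1,\ldots,Y_n)$ is generated over $\K$ by the $2n+1-m$ elements
\begin{equation}\label{list}
\Omega,\quad\tau_{m+1},\ldots,\tau_n,\quad Y_1,\ldots,Y_n.
\end{equation}
This field contains $\rho_i$ and $h(\rho_i)$, hence $K_1(\rho_i)$. By \eqref{hprime} it also contains $K_0(\rho_i)$. According to Theorem \ref{thm AS}, its transcendence degree is at least $2n+1$ over $\R$, thus at least $2n+1-m$ over $\K$. Consequently the elements \eqref{list} are algebraically independent over $\K$. Together with \eqref{span}, this proves (i).

\noindent\textbf{(ii)} Let $\mathcal C$ be the set of pairs $p$ for which $r_p$ is constant. Taking $v=x$ in \eqref{stress} gives
$$\frac\Omega\Gamma\sum_{p\in\mathcal C}w_pr_p^2=\sum_{p\in\mathcal C}w_pr_p^2h_p+\sum_{i=1}^nW_i\rho_i^2\tau_i.$$
The first sum on the right is a real number, so by \eqref{span} the right-hand side lies in $\K(\tau_{m+1},\ldots,\tau_n)$. The germ $\Omega$ does not belong to this field, by the independence of \eqref{list}. Hence $\sum_{p\in\mathcal C}w_pr_p^2=0$, which means that $\mathcal C$ is empty.
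\end{proof}

\subsection{Non-degeneracy along a branch}
\begin{proof}[Proof of Theorem \ref{thm Bes}]
By Proposition \ref{prop Bes}-(ii), each pair $p$ satisfies $r_p=\rho_{i(p)}$ for a unique index $i(p)$. Let $X_1,\ldots,X_n$ be indeterminates and consider $\mathcal L_y$ with $y_p=X_{i(p)}$. Its minors of order $2N-1$ belong to $\mathbb F[X_1,\ldots,X_n]$. Lemma \ref{lem stiff}, applied at $t=0$ with all $\kappa_p=1$, shows that one of them, say $P$, satisfies $P(\sigma,\ldots,\sigma)\neq0$ for some real $\sigma$. Hence $P\neq0$, and Proposition \ref{prop Bes}-(i) gives $P(Y_1,\ldots,Y_n)\neq0$. This germ is a minor of $\mathcal L_{y^*}$. Proposition \ref{prop red} now yields the theorem, with $\mu=\Omega/\lambda^2$ in case (B$^+$) and $\mu=\alpha^2\Omega$ in case (B$^-$).
\end{proof}

\appendix
\section{Modified Bessel functions and their transcendence}\label{app Bessel}
We first list the classical facts that we use, see \cite[Ch. 9]{AS64}. The functions $K_0$ and $K_1$ are positive on $(0,\infty)$.

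\noindent\textbf{Differential system.} One has
\begin{equation}\label{Bes der}
K_0'=-K_1,\qquad(rK_1)'=-rK_0,\qquad I_0'=I_1,\qquad(rI_1)'=rI_0,\qquad r(I_0K_1+I_1K_0)=1.
\end{equation}
In matrix form, $U'=MU$ and $\det U=1$, where
$$U(r)\triangleq\begin{pmatrix}K_0(r)&I_0(r)\\-rK_1(r)&rI_1(r)\end{pmatrix},\qquad M(r)\triangleq\begin{pmatrix}0&1/r\\ r&0\end{pmatrix}.$$
\textbf{Behaviour at the origin.} The function $I_0$ is entire and even, has infinitely many zeros, and $I_0(0)=1$. The function $K_0+I_0\log$ is entire. In particular $rK_1(r)\to1$ as $r\to0$, and a turn around the origin changes $K_0$ into $K_0-2\pi\mathrm i\,I_0$.

\noindent\textbf{Large argument.} For $\zeta\in\CC$ of large modulus, $\nu\in\{0,1\}$ and the principal determinations,
\begin{align}
|I_\nu(\zeta)|+|K_\nu(\zeta)|&=O\big(|\zeta|^{-1/2}\big)&&\textnormal{if }\operatorname{Re}\zeta\textnormal{ stays bounded},\label{strip}\\
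|I_0(\zeta)|&\geqslant c\,|\zeta|^{-1/2}e^{|\operatorname{Re}\zeta|}&&\textnormal{if }|\operatorname{Re}\zeta|\geqslant1.\label{growth}
\end{align}

We claim no novelty for the next statement, see \cite{BKKP26}. The Lie algebra argument in its proof is the method of \cite{BCFN21}, which extends that of \cite{A71}.
\begin{theo}\label{thm AS}
Let $n\geqslant1$ and let $\rho_1,\ldots,\rho_n$ be distinct non-constant real analytic germs with $\rho_i(0)>0$. Then
$$\td_\R\R\big(\rho_i,K_0(\rho_i),K_1(\rho_i)\ :\ 1\leqslant i\leqslant n\big)\geqslant2n+1.$$
\end{theo}
\begin{proof}
Let $\M_\CC$ be the field of complex meromorphic germs, and let $\LL\subset\M_\CC$ be generated over $\CC$ by the $\rho_i$ and the entries of $U_i\triangleq U(\rho_i)$. Since $\det U_i=1$, this field is generated by the germs in the statement and the $n$ germs $I_0(\rho_i)$. It is thus enough to prove $\td_\CC\LL\geqslant3n+1$. Assume the contrary. Then the $\LL$-vector space $\mathfrak D$ of $\CC$-derivations of $\LL$ has dimension at most $3n$.

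\noindent$\blacktriangleright$ \textit{A proper Lie subalgebra.} Define an $\LL$-linear map $\Theta=(\Theta_1,\ldots,\Theta_n):\mathfrak D\to\mathfrak{sl}_2(\LL)^n$ by
\begin{equation}\label{Theta}
DU_i=(D\rho_i)\,M(\rho_i)U_i+U_i\,\Theta_i(D).
\end{equation}
The traces vanish because $\det U_i=1$ and $\operatorname{tr}M=0$. Computing $[D,D']U_i$ from \eqref{Theta} gives
\begin{equation}\label{MC}
\Theta([D,D'])=D\,\Theta(D')-D'\,\Theta(D)+[\Theta(D),\Theta(D')].
\end{equation}
The map $d/dt:\LL\to\M_\CC$ is a non-zero derivation. By Lemma \ref{lem der} it belongs to $\mathfrak D\otimes_\LL\M_\CC$, and by the chain rule it is annihilated by the linear extension of $\Theta$. It is therefore an $\M_\CC$-linear combination of elements of $\ker\Theta$. This has two consequences. First, $\ker\Theta\neq0$, so the image $\mathfrak V$ of $\Theta$ has dimension less than $3n$. Second, an element of $\LL$ annihilated by all of $\ker\Theta$ is constant.

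By \eqref{MC}, $\mathfrak V$ is stable under every $D\in\ker\Theta$. Take the basis of $\mathfrak V$ in reduced echelon form. Such a $D$ sends each basis vector to an element of $\mathfrak V$ whose pivot coordinates vanish, that is, to $0$. The basis vectors thus have constant entries, and $\mathfrak V=\mathfrak h\otimes_\CC\LL$ for a proper subspace $\mathfrak h\subset\mathfrak{sl}_2(\CC)^n$. By \eqref{MC} again, $\mathfrak h$ is a Lie subalgebra.

\noindent$\blacktriangleright$ \textit{Each projection of $\mathfrak h$ is onto.} Suppose that the $i$-th projection is not. Its image has dimension at most two, so it is solvable and has a common eigenvector $c=(c_1,c_2)\in\CC^2\setminus\{0\}$. If $D\rho_i=0$, then \eqref{Theta} shows that $D(U_ic)$ is proportional to $U_ic$, so $D$ annihilates the ratio of the two entries of $U_ic$. By Lemma \ref{lem der}, this ratio is algebraic over $\CC(\rho_i)$. As $\rho_i$ is not constant, $u'/u$ is an algebraic function, where $u\triangleq c_1K_0+c_2I_0$. If $c_1\neq0$, the continuations of $u$ around the origin are pairwise non-proportional, and $u'/u$ has infinitely many determinations. If $c_1=0$, it has infinitely many poles. Both are impossible.

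\noindent$\blacktriangleright$ \textit{Two factors are linked.} The radical of $\mathfrak h$ projects onto a solvable ideal of each factor, so it is zero. Thus $\mathfrak h$ is a direct sum of simple ideals. Each projection is an isomorphism on one of them and vanishes on the others. Since $\dim\mathfrak h<3n$, two projections, of indices $i\neq j$, use the same ideal. Automorphisms of $\mathfrak{sl}_2(\CC)$ are inner, so $\Theta_j=g\,\Theta_i\,g^{-1}$ for some $g\in SL_2(\CC)$. Put
$$\rho\triangleq\rho_i,\qquad\varphi\triangleq\rho_j,\qquad T\triangleq U_j\,g\,U_i^{-1}\in SL_2(\LL).$$
From \eqref{Theta} we obtain
\begin{equation}\label{DT}
\forall D\in\mathfrak D,\qquad DT=(D\varphi)\,M(\varphi)\,T-(D\rho)\,T\,M(\rho).
\end{equation}
By Lemma \ref{lem der}, the entries of $T$ are algebraic over $\CC(\rho,\varphi)$.

Suppose that $\rho$ and $\varphi$ are algebraically independent, and choose $D$ with $D\rho=0$ and $D\varphi=1$. Expand the entries of $T$ as Puiseux series in $1/\varphi$ over an algebraic closure of $\CC(\rho)$, so that $D$ acts as $d/d\varphi$. By \eqref{DT}, each entry $u$ of the first row satisfies $(\varphi D)^2u=\varphi^2u$. Comparing leading exponents gives $u=0$, which contradicts $\det T=1$.

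Hence $\CC(\rho,\varphi,T)$ is the function field of a compact Riemann surface $S$. On $S$, \eqref{DT} reads
\begin{equation}\label{dT}
dT=M(\varphi)\,T\,d\varphi-T\,M(\rho)\,d\rho.
\end{equation}
By a \emph{ray} at $P\in S$ we mean a path $z\downarrow0$, where $z$ is a local coordinate centred at $P$. Along a ray, with continuous determinations of $U(\rho)$ and $U(\varphi)$, \eqref{dT} implies
\begin{equation}\label{TU}
T\,U(\rho)=U(\varphi)\,E
\end{equation}
for a constant invertible matrix $E$. In particular,
\begin{equation}\label{T12}
T_{12}=\big(K_0(\varphi),I_0(\varphi)\big)\,E\,\big(-I_0(\rho),K_0(\rho)\big)^{\top}.
\end{equation}

\noindent$\blacktriangleright$ \textit{The entry $T_{12}$ vanishes.} The functions $\rho$ and $\varphi$ have the same set of poles. Indeed, if only one of them had a pole at $P$, we could choose a ray on which it equals $z^{-l}$ with $l\geqslant1$. Then \eqref{TU} would bound $I_0(z^{-l})$ by a power of $1/z$, against \eqref{growth}.

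If $P$ is not a pole, \eqref{T12} gives $T_{12}=O(\log^2z)$ along a ray. Being meromorphic, $T_{12}$ is holomorphic at $P$. If $P$ is a pole, choose a ray on which $\rho=\mathrm i\,z^{-l}$. By \eqref{strip} and \eqref{TU}, $U(\varphi)$ is bounded by a power of $1/z$. Then \eqref{growth} gives $\operatorname{Re}\varphi=O(|\log z|)$. On the ray, $\operatorname{Re}\varphi$ is a real Laurent series in $z$, so it is bounded. Now \eqref{strip} and \eqref{T12} show that $T_{12}(P)=0$. Thus $T_{12}$ is holomorphic on $S$ and vanishes at the poles of the non-constant function $\rho$. It follows that $T_{12}=0$ and $T_{22}=1/T_{11}$.

\noindent$\blacktriangleright$ \textit{Conclusion.} Three of the entries of \eqref{dT} now read
\begin{equation}\label{entries}
\frac{d\varphi}\varphi=T_{11}^2\,\frac{d\rho}\rho,\qquad dT_{11}=T_{21}\,\frac{d\varphi}\varphi,\qquad dT_{21}=T_{11}\,\varphi\,d\varphi-\frac{\rho\,d\rho}{T_{11}}.
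\end{equation}
At a pole of $\rho$, both logarithmic differentials have a simple pole, so $T_{11}$ is finite. At any other point we use the first row of \eqref{TU},
$$T_{11}\big(K_0(\rho),I_0(\rho)\big)=\big(K_0(\varphi),I_0(\varphi)\big)E.$$
Along a ray, the right-hand side is $O(|\log z|)$. The row $(K_0(\rho),I_0(\rho))$ stays away from zero, because $U$ is invertible and $I_0(0)=1$. Hence $T_{11}$ has no pole on $S$ and is constant. The second equation of \eqref{entries} gives $T_{21}=0$, and the other two then give $T_{11}^4\varphi^2=\rho^2$. So $\varphi/\rho$ is constant, the first equation yields $T_{11}^2=1$, and $\varphi^2=\rho^2$. Since the germs $\rho_i$ and $\rho_j$ are positive, they are equal. This contradiction proves the theorem.
\end{proof}

\section{Derivations, Ax's theorem and Pfaffian sets}\label{app tools}
We state the general results used above. The first one is standard, see \cite[Ch. VIII, \S5]{L02}.
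\begin{lem}\label{lem der}
Let $k\subset F$ be a finitely generated extension of fields of characteristic zero, with transcendence basis $t_1,\ldots,t_m$, and let $F'$ be a field containing $F$.
\begin{enumerate}[label=(\roman*)]
\item There are unique $k$-derivations $D_l:F\to F$ with $D_lt_i=\delta_{il}$. They form a basis of the $F'$-vector space of $k$-derivations $F\to F'$.
\item An element of $F$ is algebraic over an intermediate field $F_0$ if and only if it is annihilated by every derivation of $F$ that vanishes on $F_0$.
\end{enumerate}
\end{lem}
The following is a special case of \cite[Thm. 3]{A71}.
\begin{theo}[Ax]\label{thm Ax}
Let $n\geqslant1$ and let $z_1,\ldots,z_n$ be real analytic germs of one variable which are linearly independent over $\mathbb Q$ modulo constants. Then
$$\td_\R\R(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})\geqslant n+1.$$
\end{theo}
A \textit{Pfaffian chain} of length $l$ and degree at most $\delta$ on $\R^n$ is a list of real analytic functions $f_1,\ldots,f_l:\R^n\to\R$ such that each first partial derivative of $f_i$ is a polynomial of degree at most $\delta$ in the coordinates and $f_1,\ldots,f_i$. The next bound follows from \cite{K91}, see \cite[Cor. 3.3]{GV04} for explicit constants.
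\begin{theo}[Khovanskii]\label{thm Kh}
Given such a chain, the common zero set in $\R^n$ of finitely many polynomials of degree at most $\delta$ in the coordinates and $f_1,\ldots,f_l$ has at most $2^{C_\delta(n+l)^2}$ connected components, where $C_\delta$ depends only on $\delta$.
\end{theo}
Finally, we need the curve selection lemma \cite{L65}.
\begin{lem}\label{lem curve}
If $z_0$ lies in the closure of a semi-analytic set $A\subset\R^n$, there is a real analytic germ $z(t)$ with $z(0)=z_0$ and $z(t)\in A$ for all small $t>0$.
\end{lem}

\end{document}
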